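\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tl}{\triangleleft}
\newcommand{\tC}{\widetilde{C}}

\title{\sc The Betti numbers and torsion bounds for finite set-theoretic solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

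\begin{document}
\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
We compute the Betti numbers of the Yang--Baxter homology of every finite non-degenerate bijective set-theoretic solution. The $n$-th Betti number is the number of orbits of the left permutation group of the solution on $n$-tuples of components of its derived rack. For involutive solutions this answers a question of Lebed and Vendramin [LV]. We also bound the torsion. For a finite involutive solution, we show that the order of the permutation group annihilates the torsion in all degrees, and that this bound is attained. The proofs use a finite covering which is common to the complex of the solution and to the complex of its derived rack. Along the way we show that the homology of any biquandle splits into its normalized and degenerate parts, as asked by Wang and Yang [WY], and we find the Betti numbers of both parts when the biquandle is finite.
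}\end{center}
}

\section*{\sc Introduction}

\subsection{}
The homology of a set-theoretic solution $(X,r)$ of the Yang--Baxter equation was defined by Carter, Elhamdadi and Saito [CES], as a source of invariants of classical and virtual links. It extends the rack homology of Fenn, Rourke and Sanderson [FRS].

For racks, three basic facts are known. The $n$-th Betti number of a finite rack with $m$ components is $m^n$, and every torsion prime divides the order of the inner group (Etingof and Gra\~na [EG]). The homology of a quandle splits into its normalized and degenerate parts (Litherland and Nelson [LN]). Finally, the torsion of a finite connected quandle has an exponent which does not depend on the degree (Przytycki and Yang [PY] for quasigroup quandles, Saki and Faghihi [SF] in general).

Much less is known for other solutions. Lebed and Vendramin [LV] proved a lower bound for the Betti numbers of cycle sets, that is, of involutive solutions [Ru]. They found by computer that the formula for racks fails for many small cycle sets, and asked what information the Betti numbers of a cycle set contain [LV, Question 9.18]. For the cyclic biquandles, the splitting was proven by Przytycki, Vojt\v{e}chovsk\'y and Yang [PVY], and Liang, Wang and Yang [LWY] found the Betti numbers and estimated the torsion. The splitting for an arbitrary biquandle is Problem 2.3 of [WY].

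\subsection{}
Write $r(x,y)=(\sigma_x(y),\tau_y(x))$. A solution has a {\it derived rack} $Q$, with the same underlying set. The group $\G$ generated by the $\sigma_x$ acts on $Q$, and hence on the set $O$ of its components. Let $f(g)$ be the number of fixed points of $g\in\G$ on $O$. Our Theorem \ref{thbetti} says that the Betti numbers of a finite solution are
$$
\beta_n(X)=|O^n/\G|=\frac1{|\G|}\sum_{g\in\G}f(g)^n .
$$
For a rack, $\G$ is trivial, and this is the formula of [EG]. For an involutive solution, $O=X$. Thus the Betti numbers of a cycle set are the moments of the number of fixed points of a random element of its permutation group, which answers the question of [LV].

The chain complexes of $X$ and of $Q$ are in general not quasi-isomorphic, even rationally. However, they are quotients of one complex by two free actions of finite groups of the same order, and the second action is homotopically trivial. The formula above follows from this, and so do our bounds on the torsion (Theorem \ref{thtors}). In particular, $|\G|$ annihilates the torsion of a finite involutive solution in every degree. We do not determine the torsion subgroups themselves.

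Several ingredients are known. The derived rack goes back to Soloviev [So] and Lu, Yan and Zhu [LYZ], and the corresponding change of coordinates in the chain complex is the guitar map of [LV]. Our two finite groups are versions of the two groups of the permutation skew brace, see [Ba]. Ishikawa and Tanaka [IT] compared the classifying spaces of a biquandle and of its derived quandle in order to identify their homotopy invariants of links. The homotopy in Proposition \ref{propcover}(3) is of a kind familiar in rack homology, see [Cl]. What is new here is the use of the finite covering to compute the Betti numbers and to bound the torsion.

\subsection{}
The paper is organized as follows.

In Section 1, we recall the definitions and rewrite the Yang--Baxter complex in terms of the derived rack. We then prove Theorem \ref{thsplit}, which gives the splitting for any biquandle. This is the easiest of our results. After the change of coordinates it uses the projector of [LN], and it is close to the splitting theorem of [LV], which treats a class of solutions containing the quandles and the non-degenerate cycle sets.

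In Section 2, we construct the common covering. Its properties are collected in Proposition \ref{propcover}.

In Section 3, we prove Theorem \ref{thbetti}, which computes the homology, together with its normalized and degenerate parts, after inverting one explicit integer. We apply it to involutive solutions and to Alexander biquandles.

In Section 4, we prove Theorem \ref{thtors} on the torsion.

In Appendix A, we give a short proof of the theorem of [EG] in the form in which we use it.

\section{\sc Yang--Baxter homology and the derived rack}

\subsection{\sc The definition}
For a map $r\colon X^2\to X^2$, denote by $r_i\colon X^n\to X^n$ the map which acts as $r$ on the entries $i$ and $i+1$.

\begin{defn}
A {\it solution} is a non-empty set $X$ with a bijection
$$
r\colon X^2\to X^2,\qquad r(x,y)=(\sigma_x(y),\tau_y(x)),
$$
such that $r_1r_2r_1=r_2r_1r_2$ on $X^3$ and every $\sigma_x$ is a bijection. It is {\it involutive} if $r^2=\id$. It is a {\it biquandle} if for any $x$ there is $y$ with $r(x,y)=(x,y)$.
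\end{defn}

One usually requires the maps $\tau_y$ to be bijections as well. We never use this, so our results apply to all non-degenerate bijective solutions, and to all biquandles in the usual sense.

The first two coordinates of the equation $r_1r_2r_1=r_2r_1r_2$ read
\begin{align}
\sigma_x\sigma_y&=\sigma_{\sigma_x(y)}\,\sigma_{\tau_y(x)},\label{y1}\\
\sigma_{\tau_{\sigma_y(z)}(x)}\big(\tau_z(y)\big)&=\tau_{\sigma_{\tau_y(x)}(z)}\big(\sigma_x(y)\big).\label{y2}
\end{align}

Set $C_n(X)=\Z[X^n]$, $n\ge0$. For $1\le i\le n$, define two faces $X^n\to X^{n-1}$. The face $d_i^l$ applies $r_1r_2\cdots r_{i-1}$ and then deletes the first entry. The face $d_i^r$ applies $r_{n-1}\cdots r_{i+1}r_i$ and then deletes the last entry. The differential is
\begin{equation}\label{diff}
\partial=\sum_{i=1}^n(-1)^i(d_i^l-d_i^r).
\end{equation}
This is the {\it Yang--Baxter complex} $C(X)$ of [CES], in the form given in [Le] and [PW]. We denote its homology by $H_n(X)$, and the rank of $H_n(X)$ by $\beta_n(X)$.

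For a biquandle, let $D_n(X)\subset C_n(X)$ be spanned by the tuples with $r(x_i,x_{i+1})=(x_i,x_{i+1})$ for some $i$. It is a subcomplex, see [WY] or the proof of Theorem \ref{thsplit}. The homology $H_n^D(X)$ of $D(X)$ is called {\it degenerate}, and the homology $H_n^{N}(X)$ of $C(X)/D(X)$ is called {\it normalized}.

\subsection{\sc Reminder on racks}
A {\it rack} is a set $Q$ with an operation $\tl$ such that every map $\iota_b\colon a\mapsto a\tl b$ is an automorphism. It is a {\it quandle} if $a\tl a=a$ for all $a$. One has
\begin{equation}\label{iota}
\iota_b\iota_a=\iota_{a\tl b}\,\iota_b,\qquad g\,\iota_a\,g^{-1}=\iota_{g(a)}\quad\text{for } g\in\Aut(Q).
\end{equation}
The $\iota_a$ generate the {\it inner group} $\Inn(Q)$. Its orbits are the {\it components} of $Q$, and $Q$ is {\it connected} if there is only one.

By a {\it $Q$-set} we mean a set $Y$ with maps $y\mapsto y\cdot a$, $a\in Q$, such that
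\begin{equation}\label{qset}
(y\cdot a)\cdot b=(y\cdot b)\cdot(a\tl b).
\end{equation}
It defines a complex $C(Q;Y)$, see [FRS], with $C_n(Q;Y)=\Z[Y\times Q^n]$, with the faces
\begin{align*}
d_i^l(y;a_1,\dots,a_n)&=(y\cdot a_i;\,a_1\tl a_i,\dots,a_{i-1}\tl a_i,a_{i+1},\dots,a_n),\\
d_i^r(y;a_1,\dots,a_n)&=(y;\,a_1,\dots,a_{i-1},a_{i+1},\dots,a_n),
\end{align*}
and with the differential \eqref{diff}. When $Y$ is a point, this is the rack complex $C(Q)$, with homology $H_n(Q)$.

\subsection{\sc The derived rack}
Let $(X,r)$ be a solution. Define an operation on $X$ by
\begin{equation}\label{derived}
x\tl\sigma_x(y)=\sigma_{\sigma_x(y)}\big(\tau_y(x)\big),
\end{equation}
and define a bijection $J\colon X^n\to X^n$ by
$$
J(x_1,\dots,x_n)=\big(x_1,\ \sigma_{x_1}(x_2),\ \sigma_{x_1}\sigma_{x_2}(x_3),\ \dots,\ \sigma_{x_1}\cdots\sigma_{x_{n-1}}(x_n)\big).
$$
Permutations of $X$ act on tuples entry by entry. The following lemma is due to [So], [LYZ] and [LV]. We include the proof to fix the conventions.

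\begin{lemma}\label{lemguitar}
The following statements are true:
\begin{itemize}
\item[(1)] $Q=(X,\tl)$ is a rack, and every $\sigma_x$ is an automorphism of $Q$;
\item[(2)] $Jr_i=r_i'J$, where $r'(a,b)=(b,a\tl b)$;
\item[(3)] in the coordinates $(a_1,\dots,a_n)=J(x_1,\dots,x_n)$, the faces of $C(X)$ are
\begin{equation}\label{faces}
\begin{aligned}
d_i^l(a_1,\dots,a_n)&=\sigma_{a_i}^{-1}(a_1\tl a_i,\dots,a_{i-1}\tl a_i,a_{i+1},\dots,a_n),\\
d_i^r(a_1,\dots,a_n)&=(a_1,\dots,a_{i-1},a_{i+1},\dots,a_n).
\end{aligned}
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
We first show that $\sigma_x$ preserves $\tl$. Put $a=y$, $b=\sigma_y(z)$, and $z'=\sigma_{\tau_y(x)}(z)$. By \eqref{y1}, $\sigma_x(b)=\sigma_{\sigma_x(a)}(z')$. Using \eqref{derived}, \eqref{y1}, \eqref{y2}, and \eqref{derived} again, we get
$$
\sigma_x(a\tl b)=\sigma_x\sigma_b\big(\tau_z(y)\big)
=\sigma_{\sigma_x(b)}\sigma_{\tau_b(x)}\big(\tau_z(y)\big)
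=\sigma_{\sigma_x(b)}\big(\tau_{z'}(\sigma_x(a))\big)
=\sigma_x(a)\tl\sigma_x(b).
$$

(2): Put $w=\sigma_{x_1}\cdots\sigma_{x_{i-1}}$, so that $a_i=w(x_i)$ and $a_{i+1}=w\sigma_{x_i}(x_{i+1})$. After $r_i$ is applied, these two coordinates become $a_{i+1}$ and $w(x_i\tl\sigma_{x_i}(x_{i+1}))=a_i\tl a_{i+1}$. The earlier coordinates do not change, and by \eqref{y1} neither do the later ones.

(1): By (2), $r'$ is a bijection, so every $\iota_b$ is a bijection. Also $r_1'r_2'r_1'=r_2'r_1'r_2'$, which says that $(a\tl b)\tl c=(a\tl c)\tl(b\tl c)$.

(3): One has
\begin{align*}
r_1'\cdots r_{i-1}'(a_1,\dots,a_n)&=(a_i,\,a_1\tl a_i,\dots,a_{i-1}\tl a_i,\,a_{i+1},\dots,a_n),\\
r_{n-1}'\cdots r_i'(a_1,\dots,a_n)&=(a_1,\dots,a_{i-1},\,a_{i+1},\dots,a_n,\,*).
\end{align*}
Deleting the last entry commutes with $J$. Deleting the first entry becomes the map $(a_1,\dots,a_n)\mapsto\sigma_{a_1}^{-1}(a_2,\dots,a_n)$. This gives \eqref{faces}.
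\end{proof}

We call $Q$ the {\it derived rack} of $X$. From now on we write $C(X)$ in the coordinates of \eqref{faces}.

By Lemma \ref{lemguitar}(2), $X$ is involutive if and only if $a\tl b=a$ for all $a,b$. Likewise, $X$ is a biquandle if and only if $Q$ is a quandle, and in this case $D_n(X)$ is spanned by the tuples with $a_i=a_{i+1}$ for some $i$. In particular, an involutive solution is a biquandle.

\subsection{\sc The splitting}
Set
$$
M_n(X)=\bigcap_{i=2}^n\Ker\big(d_i^r\colon C_n(X)\to C_{n-1}(X)\big).
$$

\begin{theorem}\label{thsplit}
For any biquandle $X$, finite or not, $D(X)$ and $M(X)$ are subcomplexes, and $C(X)=D(X)\oplus M(X)$. Consequently,
$$
H_n(X)\simeq H_n^D(X)\oplus H_n^N(X),
$$
and the same holds for homology and cohomology with any constant coefficients.
\end{theorem}
\begin{proof}
Let $a_i=a_{i+1}$. As $a_i\tl a_i=a_i$, formulas \eqref{faces} show that $d_i^\epsilon$ and $d_{i+1}^\epsilon$ agree on $(a_1,\dots,a_n)$, for $\epsilon=l,r$. These terms cancel in \eqref{diff}, and every other face still has two equal neighbours. So $D(X)$ is a subcomplex.

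Again by \eqref{faces}, $d_j^rd_i^\epsilon=d_i^\epsilon d_{j+1}^r$ for $j\ge i$, and $d_j^rd_i^\epsilon=d_{i-1}^\epsilon d_j^r$ for $j<i$. For $j\ge2$, both expressions vanish on $M_n(X)$. So $M(X)$ is a subcomplex.

For $2\le j\le n$, let $s_j$ replace the $j$-th entry of a tuple by the $(j-1)$-th. Consider $\alpha=(1-s_2)(1-s_3)\cdots(1-s_n)$, that is,
$$
\alpha(a_1,\dots,a_n)=a_1\otimes(a_2-a_1)\otimes\dots\otimes(a_n-a_{n-1})\in(\Z X)^{\otimes n}.
$$
By this formula, $\alpha$ vanishes on $D_n(X)$. Its image lies in $M_n(X)$, because $d_i^r$ applies the augmentation $\Z X\to\Z$ to the $i$-th factor. Each $s_j$ factors through $d_j^r$, so $\alpha$ is the identity on $M_n(X)$. Each $s_j$ takes values in $D_n(X)$, so $1-\alpha$ does too. Thus $\alpha$ is a projector onto $M_n(X)$ with kernel $D_n(X)$.
\end{proof}

\section{\sc A common covering of $C(X)$ and $C(Q)$}
From now on $X$ is a finite solution.

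\subsection{\sc The group $P$}
Denote by $\G\subset\Aut(Q)$ the group generated by the $\sigma_x$. Denote by $P\subset\Aut(Q)\times\Aut(Q)$ the group generated by the pairs
$$
p_x=(\sigma_x,\ \iota_x^{-1}\sigma_x),\qquad x\in X,
$$
and set $N=|P|$. By \eqref{derived}, $\iota_x^{-1}\sigma_x(y)$ is the first coordinate of $r^{-1}(x,y)$. So $P$ records the left translations of $r$ and of $r^{-1}$ together.

We write an element $p\in P$ as $(g_p,\,u_pg_p)$. The map $p\mapsto g_p$ is a homomorphism onto $\G$, and $p$ is determined by $g_p$ and $u_p$. For $a\in X$, define
$$
p\cdot a=p\;p_{g_p^{-1}(a)}.
$$
From this definition and \eqref{iota} we get, for $p,q\in P$,
\begin{equation}\label{moves}
g_{p\cdot a}=g_p\,\sigma_{g_p^{-1}(a)},\qquad u_{p\cdot a}=u_p\,\iota_a^{-1},\qquad (qp)\cdot g_q(a)=q\,(p\cdot a).
\end{equation}

\begin{lemma}\label{lemP}
These maps make $P$ a $Q$-set. Any element of $P$ is obtained from any other one by a finite sequence of maps $p\mapsto p\cdot a$.
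\end{lemma}
\begin{proof}
By the last identity in \eqref{moves}, it is enough to check \eqref{qset} at $p=1$. Write $a=x$ and $b=\sigma_x(y)$. Then $\sigma_b^{-1}(a\tl b)=\tau_y(x)$. So the $g$-components of $(1\cdot a)\cdot b$ and $(1\cdot b)\cdot(a\tl b)$ are $\sigma_x\sigma_y$ and $\sigma_{\sigma_x(y)}\sigma_{\tau_y(x)}$, and they agree by \eqref{y1}. The $u$-components are $\iota_a^{-1}\iota_b^{-1}$ and $\iota_b^{-1}\iota_{a\tl b}^{-1}$, and they agree by \eqref{iota}.

For the second claim, note that $p\,p_x=p\cdot g_p(x)$, and that the $p_x$ generate the finite group $P$ as a monoid.
\end{proof}

It follows that $u_p\in\Inn(Q)$ for all $p$. The kernel of $P\to\G$ therefore embeds in $\Inn(Q)$, and $N$ divides $|\G|\cdot|\Inn(Q)|$. If $X$ is involutive, then $P\simeq\G$.

\subsection{\sc The group $B$}
Denote by $B$ the set of all maps $L\colon P\to P$ such that $L(p\cdot a)=L(p)\cdot a$ for all $p$ and $a$. For $x\in X$, put
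$$
L_x(p)=p\cdot u_p^{-1}(x).
$$

\begin{lemma}\label{lemB}
$B$ is a group which acts simply transitively on $P$. It is generated by the $L_x$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemP}, any $L\in B$ is surjective, hence bijective, and is determined by its value at one point. So $B$ is a group which acts freely. By \eqref{moves} and \eqref{qset},
$$
L_x(p\cdot a)=(p\cdot a)\cdot\big(u_p^{-1}(x)\tl a\big)=\big(p\cdot u_p^{-1}(x)\big)\cdot a=L_x(p)\cdot a,
$$
so $L_x\in B$. As $L_x(1)=1\cdot x$, induction gives
$$
L_{x_1}\cdots L_{x_k}(1)=(\cdots((1\cdot x_1)\cdot x_2)\cdots)\cdot x_k .
$$
By Lemma \ref{lemP}, these elements exhaust $P$.
\end{proof}

\subsection{\sc The two actions}
Set $\tC=C(Q;P)$. We abbreviate $(a_1,\dots,a_n)$ to $\mathbf a$, and define
$$
C(X)\xleftarrow{\ \pi\ }\tC\xrightarrow{\ \pr\ }C(Q),\qquad \pi(p;\mathbf a)=g_p^{-1}(\mathbf a),\quad \pr(p;\mathbf a)=\mathbf a .
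$$
Let $q\in P$ and $L\in B$ act on $\tC$ by
$$
q(p;\mathbf a)=(qp;\,g_q(\mathbf a)),\qquad L(p;\mathbf a)=(L(p);\,\mathbf a).
$$
Both actions are free on the basis. A group written as a subscript denotes coinvariants.

\begin{prop}\label{propcover}
The following statements are true:
\begin{itemize}
\item[(1)] $P$ acts by chain maps, and $\pi$ induces an isomorphism of complexes $\tC_P\simeq C(X)$;
\item[(2)] $B$ acts by chain maps, and $\pr$ induces an isomorphism of complexes $\tC_B\simeq C(Q)$; moreover, $\pr$ is $P$-equivariant, where $P$ acts on $C(Q)$ through $\G$;
\item[(3)] every element of $B$ acts by a map which is chain homotopic to the identity.
\end{itemize}
\end{prop}
\begin{proof}
(1): The action commutes with the faces, by the last identity in \eqref{moves} and because $g_q\in\Aut(Q)$. The fibres of $\pi$ on the basis are exactly the $P$-orbits. Clearly $\pi$ commutes with $d_i^r$. For $d_i^l$, put $b_j=g_p^{-1}(a_j)$. The first identity in \eqref{moves} gives
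$$
\pi\,d_i^l(p;\mathbf a)=\sigma_{b_i}^{-1}(b_1\tl b_i,\dots,b_{i-1}\tl b_i,b_{i+1},\dots,b_n),
$$
which equals $d_i^l\pi(p;\mathbf a)$ by \eqref{faces}.

(2) follows from the definition of $B$ and Lemma \ref{lemB}.

(3): It is enough to treat $L_x$. Define
$$
h(p;a_1,\dots,a_n)=(p;\,u_p^{-1}(x),a_1,\dots,a_n).
$$
Then $d_1^lh=L_x$, $d_1^rh=\id$, and $d_{i+1}^rh=hd_i^r$. Also $d_{i+1}^lh=hd_i^l$, because $u_{p\cdot a_i}^{-1}(x)=u_p^{-1}(x)\tl a_i$ by \eqref{moves}. Therefore $\partial h+h\partial=\id-L_x$.
\end{proof}

\section{\sc The Betti numbers}

\subsection{\sc The statement of the result}
Denote by $O$ the set of components of $Q$, and by $[a]$ the component of $a$. The group $\G$ acts on $O$, and diagonally on $O^n$. As in the Introduction, $f(g)$ is the number of fixed points of $g$ on $O$.

We regard $\Z[O^n/\G]$, $n\ge0$, as a complex with zero differential, and define
$$
\theta\colon C_n(X)\to\Z[O^n/\G],\qquad \theta(a_1,\dots,a_n)=\text{the orbit of }([a_1],\dots,[a_n]).
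$$
By \eqref{faces}, $\theta d_i^l=\theta d_i^r$, so $\theta$ is a chain map.

\begin{theorem}\label{thbetti}
Let $X$ be a finite solution, and let $R$ be a commutative ring in which $N$ is invertible. Then $\theta$ induces isomorphisms
$$
H_n(X;R)\simeq R[O^n/\G].
$$
If $X$ is a biquandle, then $H_n^D(X;R)$ is free on the orbits of the tuples which have two equal neighbours, and $H_n^N(X;R)$ is free on the remaining orbits. In particular, for $n\ge1$,
\begin{equation}\label{betti}
\beta_n(X)=\frac1{|\G|}\sum_{g\in\G}f(g)^n,
\end{equation}
and, for a biquandle,
\begin{equation}\label{bettin}
\operatorname{rank}H_n^N(X)=\frac1{|\G|}\sum_{g\in\G}f(g)\,\big(f(g)-1\big)^{n-1}.
\end{equation}
\end{theorem}

\subsection{\sc The proof of Theorem \ref{thbetti}}
We use the following form of the result of [EG]. It is proven in Appendix A.

\begin{prop}\label{propEG}
For $R$ as above, the map $\mathbf a\mapsto([a_1],\dots,[a_n])$ induces isomorphisms $H_n(Q;R)\simeq R[O^n]$.
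\end{prop}

Both $P$ and $B$ have order $N$. So, on $R$-modules, taking coinvariants of either group is an exact functor. By Proposition \ref{propcover}(2) and (3),
$$
H_n(\tC;R)=H_n(\tC;R)_B\xrightarrow{\ \sim\ }H_n(Q;R).
$$
Together with Proposition \ref{propEG}, this shows that $(p;\mathbf a)\mapsto([a_1],\dots,[a_n])$ is a quasi-isomorphism from $\tC\otimes R$ to the complex $R[O^\bullet]$ with zero differential. It is $P$-equivariant, so it remains a quasi-isomorphism on $P$-coinvariants. By Proposition \ref{propcover}(1), the map on coinvariants is $\theta\otimes R$. This proves the first claim.

Let $X$ be a biquandle. The set $O$, with the flip $(a,b)\mapsto(b,a)$, is a biquandle as well. By Theorem \ref{thsplit}, $\Z[O^n]=D_n(O)\oplus M_n(O)$, and both summands are stable under $\G$. The map $\Z[X^n]\to\Z[O^n]$ preserves equality of neighbours and commutes with the $d_i^r$. So $\theta$ is the direct sum of two chain maps
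$$
D(X)\to D(O)_{\G},\qquad M(X)\to M(O)_{\G}.
$$
Each of them is then a quasi-isomorphism over $R$. The group $D_n(O)_\G$ is free on the orbits of the tuples with two equal neighbours, and $M_n(O)_\G\simeq\Z[O^n/\G]/D_n(O)_\G$ is free on the remaining orbits.

Finally, an element $g$ fixes $f(g)^n$ tuples in $O^n$, and $f(g)(f(g)-1)^{n-1}$ of them have no equal neighbours. Formulas \eqref{betti} and \eqref{bettin} follow from Burnside's lemma, with $R=\mathbb{Q}$.
\qed

\subsection{\sc Involutive solutions}
For an involutive solution, $O=X$, and $\G$ is its usual permutation group. Denote by $c_j$ the proportion of the elements of $\G$ which have exactly $j$ fixed points on $X$. The next statement answers [LV, Question 9.18].

\begin{coroll}\label{corinv}
Let $X$ be an involutive solution with $m$ elements. Then
$$
\sum_{n\ge0}\beta_n(X)\,t^n=\sum_{j=0}^m\frac{c_j}{1-jt}.
$$
Moreover:
\begin{itemize}
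\item[(1)] two finite involutive solutions have the same Betti numbers if and only if they have the same numbers $c_j$;
\item[(2)] the Betti numbers determine $m$ and $|\G|$, namely $m=\lim\beta_n^{1/n}$ and $|\G|=\lim m^n/\beta_n$;
\item[(3)] $\beta_n\ge\beta_1^{\,n}$, and equality holds for some $n\ge2$ only if $r$ is the flip.
\end{itemize}
\end{coroll}
\begin{proof}
The series is a restatement of \eqref{betti}. Claim (1) holds because the functions $1/(1-jt)$ are linearly independent. Only the identity fixes all $m$ points, so $c_m=1/|\G|$, which gives (2). The inequality in (3), which is the lower bound of [LV], follows from the convexity of $t\mapsto t^n$. Equality for some $n\ge2$ forces $f$ to be constant, hence equal to $f(1)=m$. Then all $\sigma_x$ are trivial, and $r^2=\id$ implies that $r$ is the flip.
\end{proof}

\begin{example}\label{excyclic}
The cyclic biquandle is $X=\Z/m$ with $r(x,y)=(y+1,x-1)$. It is involutive, and $\G=\Z/m$ acts simply transitively. So $\beta_n=m^{n-1}$ and $\operatorname{rank}H_n^N=(m-1)^{n-1}$ for $n\ge1$. These are the Betti numbers found in [LWY].

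The Betti numbers do not determine the group $\G$. Take $X=(\Z/2)^2$, and let $\sigma_{(i,j)}$ be the translation by $(j,1)$. For $x=(i,j)$ and $y=(i',j')$, the map $\sigma_x\sigma_{\sigma_x^{-1}(y)}$ is the translation by $(j+j'+1,0)$, which is symmetric in $x$ and $y$. By [Ru], this symmetry means that $r(x,y)=(\sigma_x(y),\sigma_{\sigma_x(y)}^{-1}(x))$ is an involutive solution. Here $\G=(\Z/2)^2$ acts simply transitively, so $\beta_n=4^{n-1}$, as for the cyclic biquandle of order 4.
\end{example}

\subsection{\sc Alexander biquandles}
Let $A$ be a finite abelian group with commuting automorphisms $s,t$ such that $(1-s)(1-t)=0$. The {\it Alexander biquandle} [CES] is the set $A$ with
$$
r(x,y)=\big((1-s)x+sy,\ tx+(1-t)y\big).
$$

\begin{coroll}
Let $\varepsilon$ be the endomorphism $s-1$ of the group $A/(1-st)A$, and let $d$ be its additive order. Then, for $n\ge1$,
$$
\beta_n(A)=\frac{|\Ker\varepsilon|}{d}\,\sum_{k=1}^d|\Ker(k\varepsilon)|^{\,n-1}.
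$$
\end{coroll}
\begin{proof}
As $(1-t)s=1-t$, formula \eqref{derived} gives $a\tl b=sta+(1-st)b$. So $O=A/(1-st)A$. On $O$ one has $t=s^{-1}$, and hence $\varepsilon^2=0$. The map $\sigma_x$ acts on $O$ by $b\mapsto(1+\varepsilon)b-\varepsilon x$. Therefore the image of $\G$ consists of the $d\,|\varepsilon O|$ maps
$$
b\mapsto(1+k\varepsilon)b+c,\qquad 1\le k\le d,\quad c\in\varepsilon O .
$$
Such a map has $|\Ker(k\varepsilon)|$ fixed points if $c\in k\varepsilon O$, and none otherwise. Substitute this in \eqref{betti}, and use $|k\varepsilon O|\cdot|\Ker(k\varepsilon)|=|O|$.
\end{proof}

For instance, for $A=\Z/8$ and $s=t=5$ one gets $\beta_n=2(4^{n-1}+8^{n-1})$, that is, $4,24,160,\dots$

\section{\sc The torsion}

\subsection{\sc The statement of the result}

\begin{theorem}\label{thtors}
Let $X$ be a finite solution with derived rack $Q$.
\begin{itemize}
\item[(1)] If $H_n(X)$ has $\ell$-torsion for a prime $\ell$, then $\ell$ divides $|\G|\cdot|\Inn(Q)|$.
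\item[(2)] If $e$ annihilates the torsion of $H_n(Q)$, then $N^2e$ annihilates the torsion of $H_n(X)$.
\item[(3)] If $X$ is involutive, then $|\G|$ annihilates the torsion of $H_n(X)$ for all $n$.
\end{itemize}
For a biquandle, the same bounds hold for $H_n^N(X)$ and $H_n^D(X)$.
\end{theorem}

The bound in (3) is attained. In the original coordinates, $H_1$ of the cyclic biquandle of order $m$ has generators $v_x$, $x\in\Z/m$, and relations $v_x+v_y=v_{y+1}+v_{x-1}$. They say that all the differences $v_{x+1}-v_x$ are equal. So $H_1=\Z\oplus\Z/m$, while $|\G|=m$.

Claim (2) transports the known bounds for quandles to biquandles. By [PY, Theorem 2.1], the torsion of the rack homology of a finite quandle $Q$ is annihilated by $|Q|$ if all the maps $b\mapsto a\tl b$ are bijections. By the main theorem of the preprint [SF], it is annihilated by $|\Inn(Q)|$ if $Q$ is connected. Hence:

\begin{coroll}
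Let $X$ be a finite biquandle whose derived quandle $Q$ is connected. Then $N^2|\Inn(Q)|$ annihilates the torsion of $H_n(X)$ for all $n$. If all the maps $b\mapsto a\tl b$ are bijections, then so does $N^2|X|$. \qed
\end{coroll}

\subsection{\sc The covering of an involutive solution}
For claim (3) we compute the homology of $\tC$.

\begin{prop}\label{propfree}
If $X$ is a finite involutive solution, then the groups $H_n(\tC)$ are torsion-free.
\end{prop}
\begin{proof}
Let $X=\{1,\dots,m\}$, and denote by $\rho_x$ the map $p\mapsto p\cdot x$. As $a\tl b=a$, the $\rho_x$ commute with each other, by \eqref{qset}. They are bijections, because they commute with the transitive group $B$. Thus they define an action of $\Z^m$ on $P$, which is transitive by Lemma \ref{lemP}. Denote its stabilizer by $S$. It is a free abelian group.

Let $T=\bigoplus_n\Z[X^n]$. Define operators on $T$ by
$$
\delta_x(a_1,\dots,a_n)=\sum_{i:\ a_i=x}(-1)^{i-1}(a_1,\dots,\widehat{a_i},\dots,a_n),\qquad E_x(a_1,\dots,a_n)=(x,a_1,\dots,a_n).
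$$
Then $\tC=\Z[P]\otimes T$, with the differential $\sum_x(1-\rho_x)\otimes\delta_x$. One has
\begin{equation}\label{car}
\delta_x^2=0,\qquad \delta_x\delta_y+\delta_y\delta_x=0,\qquad
\delta_xE_y+E_y\delta_x=\begin{cases}\id,&x=y,\\0,&x\ne y.\end{cases}
\end{equation}

Put $K_0=T$ and $K_j=\Ker\delta_1\cap\dots\cap\Ker\delta_j$. By \eqref{car}, both $\delta_j$ and $E_j$ preserve $K_{j-1}$. Any $z\in K_{j-1}$ can be written as $\delta_jE_jz+E_j\delta_jz$, where $\delta_jE_jz$ and $\delta_jz$ belong to $K_j$. Also $\delta_jE_j$ is the identity on $K_j$. Therefore $E_j$ is injective on $K_j$, and
$$
K_{j-1}=K_j\oplus E_jK_j .
$$
Apply this for $j=1,\dots,m$ in turn. We find that the map
$$
\Lambda^\bullet(\Z^m)\otimes K_m\to T,\qquad v_{i_1}\wedge\dots\wedge v_{i_k}\otimes z\ \mapsto\ E_{i_1}\cdots E_{i_k}z\quad(i_1<\dots<i_k),
$$
is an isomorphism of graded groups, where $v_1,\dots,v_m$ is the standard basis. By \eqref{car}, it identifies $\delta_x$ with the contraction of the first factor with the dual basis vector $v_x^*$.

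Hence $\tC$ is the tensor product of two complexes. One is the graded free abelian group $K_m$, with zero differential. The other is the Koszul complex $\Z[P]\otimes\Lambda^\bullet(\Z^m)$ of the operators $1-\rho_x$. The Koszul complex computes the group homology $H_\bullet(\Z^m;\Z[P])$, which by Shapiro's lemma is $H_\bullet(S;\Z)=\Lambda^\bullet S$. So $H_\bullet(\tC)\simeq\Lambda^\bullet S\otimes K_m$, which is torsion-free.
\end{proof}

\subsection{\sc The proof of Theorem \ref{thtors}}
(1): By Theorem \ref{thbetti}, $H_n(X)\otimes\Z[1/N]$ is a free $\Z[1/N]$-module, and $N$ divides $|\G|\cdot|\Inn(Q)|$.

(2): Summation over the orbits of $P$ and of $B$ defines chain maps
$$
\tr_P\colon C(X)\to\tC,\qquad \tr_B\colon C(Q)\to\tC .
$$
They satisfy $\pi\circ\tr_P=N\cdot\id$ and $\tr_B\circ\pr=\sum_{L\in B}L$. By Proposition \ref{propcover}(3), the second map induces $N\cdot\id$ on homology. Therefore the composition
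$$
H_n(X)\xrightarrow{\ \pr\circ\tr_P\ }H_n(Q)\xrightarrow{\ \pi\circ\tr_B\ }H_n(X)
$$
is multiplication by $N^2$. If $\xi\in H_n(X)$ is a torsion class, its image in $H_n(Q)$ is annihilated by $e$. So $N^2e\,\xi=0$.

(3): Here $N=|\G|$. If $\xi$ is a torsion class, then $\tr_P(\xi)=0$ by Proposition \ref{propfree}. So $|\G|\,\xi=\pi\,\tr_P(\xi)=0$.

The last claim follows from Theorem \ref{thsplit}.
\qed

\appendix
\section{\sc The theorem of Etingof and Gra\~na}
Here we deduce Proposition \ref{propEG}, which is due to [EG], from Proposition \ref{propcover}. All complexes in this Appendix have coefficients in $R$.

\begin{lemma}\label{lemorbit}
Let $Y$ be a component of $Q$, regarded as a $Q$-set by $y\cdot a=y\tl a$. Then the projection $C(Q;Y)\to C(Q)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Choose $y_0\in Y$, and define $c\colon P\to Y$ by $c(p)=u_p^{-1}(y_0)$. By \eqref{moves}, $c$ is a map of $Q$-sets. It is surjective, because the $\iota_a$ generate the finite group $\Inn(Q)$ as a monoid.

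Let $B_0=\{L\in B\mid c\circ L=c\}$. Suppose that $c(p)=c(q)$, and take $L\in B$ with $L(p)=q$. Then $c\circ L$ and $c$ agree at $p$, and hence everywhere, by Lemma \ref{lemP}. So the fibres of $c$ are the orbits of $B_0$, and $C(Q;Y)=\tC_{B_0}$.

The orders of $B_0$ and $B$ are invertible in $R$, and both groups act trivially on the homology of $\tC$. Thus $\tC\to\tC_{B_0}$ and $\tC\to\tC_B=C(Q)$ are quasi-isomorphisms, and the claim follows.
\end{proof}

For $k\ge0$, let $C^{(k)}$ be the quotient of $C(Q)$ obtained by replacing the first $k$ entries of every tuple by their components (all the entries, if there are fewer than $k$). In $C^{(k)}$, the faces $d_i^l$ and $d_i^r$ coincide for $i\le k$. Hence, up to the sign of the differential,
\begin{equation}\label{ck}
C^{(k)}=\bigoplus_{n<k}R[O^n]\ \oplus\ \big(R[O^k]\otimes C_{\bullet-k}(Q)\big),
\end{equation}
where the first summand has zero differential.

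In positive degrees, the projection $C^{(0)}\to C^{(1)}$ is the direct sum, over the components $Y$, of the maps $C(Q;Y)\to C(Q)$ shifted by one. By Lemma \ref{lemorbit}, it is a quasi-isomorphism. In terms of \eqref{ck}, the projection $C^{(k)}\to C^{(k+1)}$ is the identity on the first summand. On the second summand it is a shift of $R[O^k]\otimes(C^{(0)}\to C^{(1)})$. So it is a quasi-isomorphism for every $k$.

It follows that $C(Q)\to C^{(k)}$ is a quasi-isomorphism. For $k>n$, \eqref{ck} gives $H_n(C^{(k)})=R[O^n]$, and Proposition \ref{propEG} is proven.
\qed

\end{document}
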